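# Exact Mid-spectrum Eigenstates of a long-range interacting XY Chain and the Limits of the Mean-field approach

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask when self-consistent mean-field states describe the exact eigenstates of the spin-1/2 XY chain with an infinite-range transverse coupling. We prove that they do so locally for all but an exponentially small fraction of the eigenstates at each interior energy density. On the ring, we also relate individual eigenstates to invariant mixtures of time-dependent mean-field trajectories. At maximal anisotropy the chain is integrable, and we obtain all eigenstates of the open chain at finite even length. There the stationary mean-field description fails for exponentially many eigenstates, at every positive coupling and every interior energy. The entropy of these exceptions comes arbitrarily close to the thermodynamic entropy. An explicit family has an undamped magnetization autocorrelation and reaches outside the mean-field spectral boundaries. Finally, the open chain has a nonlocal U(1) charge at any anisotropy, which must be resolved in its level statistics.

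## I. Introduction

An infinite-range interaction acts on each spin through a single collective field. For this reason mean-field theory gives the exact free energy even when short-range couplings are present [3]. It also gives the exact local dynamics at fixed times in the thermodynamic limit [4,5]. Neither fact determines individual eigenstates, for which the long-time limit comes first.

Žunkovič and Ribeiro [1] proposed the stationary solutions of the mean-field equations as approximate eigenstates of the XY chain with an infinite-range transverse coupling. From a saddle-point argument and diagonalization of short chains, they concluded that these solutions reproduce local eigenstate properties and the shape of the spectrum in the energy–magnetization plane. Granet [2] reached a similar conclusion for the Ising case with a coherent-state ansatz. The maximally anisotropic chain is equivalent to hard-core bosons in a cavity, which were treated by self-consistent decoupling in [6]. These works do not establish whether every eigenstate is of the stationary form.

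In this work, we prove the proposal of [1] for typical eigenstates and give a criterion for individual ones. We then solve the maximally anisotropic chain exactly and show that the proposal is false as a statement about all eigenstates.

Several tools come from earlier work. Exponential bounds on atypical eigenstates are known for short-range systems [7]. The Gaudin charges used below, their quadratic relations and the determinant form of their eigenvectors are known for abstract Gaudin magnets [8–10]. Our contribution on that point is to identify the chain as such a magnet. The Lax-vector method and elliptic solutions come from classical BCS dynamics [11]. Eigenstates of Richardson's model beyond the BCS form were studied in [12], and quasi-stationary averages over mean-field cycles appear in [5].

Section II defines the model. Section III treats typical eigenstates and Section IV individual ones. Section V concludes, and the appendices contain the proofs.

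## II. Model

For $L=2N$ spins and $g>0$, the Hamiltonian is

$$H=H_{XY}-\frac{g}{2L}M^2,\qquad H_{XY}=-\sum_j\left(\cos\eta\,\sigma^x_j\sigma^x_{j+1}+\sin\eta\,\sigma^y_j\sigma^y_{j+1}\right),\qquad M=\sum_j\sigma^z_j .\tag{1}$$

We consider both the open chain and the ring. At $\eta=\pi/4$ the magnetization is conserved and the model has a free-fermion eigenbasis, so we take $-\pi/4\le\eta<\pi/4$.

The mean-field Hamiltonian is $H_{XY}-hM$ with $h=g\langle M\rangle/L$. Its dispersion $\omega$ is given by [13]

$$\omega=\sqrt{b^2+(d+h)^2},\qquad b=c_-\sin k,\qquad d=c_+\cos k,\qquad c_\pm=\cos\eta\pm\sin\eta .$$

We abbreviate $\int_k=\int_0^\pi dk/\pi$.

The observable that will detect a failure of the mean-field description is

$$\mathcal J=\sum_j\left(\sigma^x_j\sigma^y_{j+1}+\sigma^y_j\sigma^x_{j+1}\right),\qquad i[H,M]=-2c_-\mathcal J .\tag{2}$$

## III. Microcanonical equilibrium

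The pressure of the weight $e^{-\beta H_{XY}+\lambda M}$ and its Legendre transform are

$$p(\beta,\lambda)=\int_k\ln 2\cosh\sqrt{\beta^2b^2+(\beta d+\lambda)^2},\qquad s_0(e_0,m)=\inf_{\beta,\lambda}\,[\,p+\beta e_0-\lambda m\,].$$

The entropy at energy density $e$ is

$$s(e)=\max_m s_0(e+gm^2/2,\,m).\tag{3}$$

It is positive exactly between $e_{\min}=\min_h(h^2/2g-\int_k\omega)$ and $e_{\max}=\int_k\omega|_{h=0}$. Each maximizer $m$ defines a Gibbs state of $H_{XY}-hM$ with $h=gm$. We denote the set of these self-consistent states by $\mathcal G_e$.

**Result 1.** *Fix $e\in(e_{\min},e_{\max})$, a block length $\ell$ and $\epsilon>0$. There are $c,\delta_0>0$ such that the following holds for each $0<\delta\le\delta_0$, all large $L$, either boundary condition and any orthonormal eigenbasis.*

*The window $|E/L-e|\le\delta$ contains at least $e^{Ls(e)-o(L)}$ eigenstates. At most $e^{L(s(e)-c)}$ of them have a position-averaged $\ell$-site density matrix farther than $\epsilon$, in trace norm, from every mixture of states in $\mathcal G_e$.*

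The proof is in Appendix A. It does not assume equivalence of ensembles, so it covers the first-order and reentrant regions found in [1].

## IV. Spectral and eigenstate properties

### A. Mean-field equations of motion

On the ring we work in the sector $\prod_j\sigma_j^z=1$. The Jordan–Wigner fermions have momenta $\pm k_a$, with $k_a=(2a-1)\pi/L$ and $a=1,\dots,N$. Define

$$Z_a=n_{k_a}+n_{-k_a}-1,\qquad X_a+iY_a=2i\,c^\dagger_{k_a}c^\dagger_{-k_a},\qquad q_a=n_{k_a}-n_{-k_a}.$$

Then

$$H=-2\sum_a(b_aX_a+d_aZ_a)-\kappa\Big(\sum_aZ_a\Big)^2,\qquad M=2\sum_aZ_a,\qquad\kappa=\frac gN .\tag{4}$$

Each $q_a$ is conserved. The pseudospin $\vec\tau_a=(X_a,Y_a,Z_a)$ acts by Pauli matrices when $q_a=0$. It vanishes when $q_a=\pm1$, and we then call the pair blocked.

A *profile* is a pair of measurable functions $(\vec\phi(k),q(k))$ with $|\vec\phi|+|q|\le1$. It defines a translation-invariant Gaussian state with $\langle\vec\tau\rangle=\vec\phi$ and mean charge $q$. The mean-field flow keeps $q$ fixed and reads

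$$\partial_t\vec\phi=4\,\vec\phi\times\vec B,\qquad \vec B=(b,0,d+h),\qquad h=g\int_k\phi^z .\tag{5}$$

Its stationary points are the self-consistent profiles $\vec\phi=\xi(k)\vec B/\omega$. We call them *mean-field states*. They include all thermodynamic limits of the approximate eigenstates of [1].

### B. Local structure of exact eigenstates

**Result 2.** *Take any sequence of joint eigenstates of $H$ and the $q_a$ on the ring. Along a subsequence, all local expectation values converge to those of a mixture of Gaussian states. The mixing measure $P$ on profiles is invariant under the flow (5).*

*For $\eta\neq0$, the limit is a mixture of mean-field states if and only if*

$$\langle\mathcal J^2\rangle/L^2\to0 .\tag{6}$$

The proof is in Appendix B. At $\eta=0$, condition (6) is still necessary, and it implies stationarity of the part of $P$ with $h\ne0$. The restriction arises because the band is flat at $\eta=h=0$.

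A violation of (6) is visible locally. Let $\mathcal J_\ell$ be the sum (2) over $\ell$ consecutive bonds. Appendix B shows that

$$\big\langle(\mathcal J_\ell/\ell)^2\big\rangle\le4/\ell\quad\text{in every mixture of mean-field states,}\tag{7}$$

$$\overline{\big\langle(\mathcal J_\ell/\ell)^2\big\rangle}\ \ge\ \langle\mathcal J^2\rangle/L^2-O(\ell/L)\quad\text{in every state.}\tag{8}$$

The bar is the position average, and (8) holds for either boundary condition.

### C. Exact eigenstates at maximal anisotropy

In this subsection and the next we set $\eta=-\pi/4$, so that $d=0$ and $b=\sqrt2\sin k$. The open chain then also has the form (4), with the distinct fields $b_a=\sqrt2\cos\frac{\pi a}{L+1}$ (Appendix C).

Fix the $q_a$ and let $U$ be the set of unblocked pairs. With all indices in $U$, define

$$R_a=X_a+\kappa\sum_{a'\ne a}\frac{b_{a'}(X_aX_{a'}+Y_aY_{a'})+b_aZ_aZ_{a'}}{b_a^2-b_{a'}^2}.\tag{9}$$

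**Result 3.** *For the open chain the $R_a$ commute, and $H=-2\sum_ab_aR_a-\kappa|U|$. The equations*

$$r_a^2=1+\sum_{a'\neq a}\left[C_{aa'}r_{a'}+\kappa^2\frac{b_a^2+2b_{a'}^2}{(b_a^2-b_{a'}^2)^2}\right],\qquad C_{aa'}=\frac{2\kappa b_{a'}}{b_a^2-b_{a'}^2},\quad C_{aa}=0,\tag{10}$$

*have exactly $2^{|U|}$ solutions, all real. They give a complete eigenbasis of the sector,*

$$|\psi_r\rangle=\det\big[\mathrm{diag}(R_a+r_a)-C\big]\,|{\downarrow\cdots\downarrow}\rangle,\qquad E=-2\sum_ab_ar_a-\kappa|U| .\tag{11}$$

Taking all sectors together gives all $2^L$ eigenstates, each exactly once.

### D. Eigenstates beyond mean field and spectral boundaries

The next two results hold on the open chain and on the ring, for every $g>0$. Their proofs are in Appendix D.

**Result 4.** *For every $e\in(e_{\min},e_{\max})$ and $\epsilon>0$ there is a $\delta>0$ with the following property. For all large $L$, there are at least $e^{L(s(e)-\epsilon)}$ orthonormal eigenstates with*

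$$E/L=e+o(1),\qquad\langle\mathcal J^2\rangle\ge\delta L^2 .$$

By (7) and (8), a block of fixed length $\ell>8/\delta$ distinguishes these states from every mixture of mean-field states, thermal or not. Hence the exceptional set in Result 1 cannot be removed. Its exponent $c$ also cannot be chosen independently of the block length and the accuracy.

Some exceptional states can be described explicitly. For $\nu\in(0,1]$ and real $\mu$, consider

$$g\nu\int_k\frac{b}{\sqrt{(b^2-\mu)^2+D}}=1 .\tag{12}$$

Set $D_0=0$ for $\mu\ge0$ and $D_0=-\mu^2$ for $\mu<0$. Equation (12) has a unique solution $D>D_0$ for $\mu$ in an interval $(\mu_-,\mu_+)$ containing $[0,2]$. If $D\neq0$, put $\vartheta=\sqrt{\mu^2+D}$ and

$$h(t)=\sqrt{2(\vartheta-\mu)}\;\mathrm{cn}\Big(4\sqrt\vartheta\,t\ \Big|\ \frac{\vartheta-\mu}{2\vartheta}\Big).\tag{13}$$

This Jacobi function is nonconstant and periodic. We call its period $t_0$. For $D<0$ its parameter exceeds one, and it is a dn function.

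**Result 5.** *(a) Take any sequence of sectors in which the unblocked pairs have uniform limiting density $\nu$. For each such $\mu$ with $D\ne0$, these sectors contain eigenstates with*

$$\frac EL\to-\nu\int_k\frac{b\,(b^2-\mu)}{\sqrt{(b^2-\mu)^2+D}},\qquad \frac{\langle M(t)M\rangle}{L^2}\to\frac1{g^2t_0}\int_0^{t_0}h(t+t')h(t')\,dt' .\tag{14}$$

*Every $e\in(e_{\min},e_{\max})$ is reached by exponentially many such states.*

*(b) For $\nu=1$ and $\mu\uparrow\mu_+$, the energy density tends to $e_{\max}$. With constants $C_1,C_2>0$ depending on $g$,*

$$\lim_{L\to\infty}\frac{\sqrt{\langle M^2\rangle}}{L}\ge C_1\sqrt{e_{\max}-e},\qquad\text{whereas all mean-field states obey}\quad|m|\le C_2\,(e_{\max}-e).\tag{15}$$

By (a), these excited eigenstates have time-crystalline long-range order as defined in [14]. By (b), exact eigenstates lie outside the mean-field spectral boundary, when the magnetization is measured by its root mean square.

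### E. Level spacing ratios

For every $\eta$ and $g$, the open chain conserves

$$Q=\sum_{j=1}^{N}\big(\sigma^x_j\sigma^x_{\bar\jmath}+\sigma^y_j\sigma^y_{\bar\jmath}\big)\prod_{j<i<\bar\jmath}\sigma^z_i,\qquad\bar\jmath=L+1-j .\tag{16}$$

To see this, use the Majorana operators $\gamma_j=\sigma_j^x\prod_{i<j}\sigma^z_i$ and $\gamma'_j=\sigma_j^y\prod_{i<j}\sigma^z_i$. Both $H_{XY}$ and $M$ have the form $i\sum A_{jl}\gamma_j\gamma'_l$ with $A$ Toeplitz. The charge $Q$ has this form with the reversal matrix $V$. The commutator of the two forms contains only the antisymmetric parts of $AV$ and $A^TV$. Both are Hankel matrices, so it vanishes. For $\eta=0$ this agrees with the $\mathfrak u(L)$ Lie algebra of the open Ising chain in a uniform field [15].

The charge $Q$ is a sum of $L$ independent commuting signs, so it takes $L+1$ values. It commutes with the reflection and the two parities resolved in [1], and splits their sectors further. The ratio distribution between Poisson and GOE reported there was therefore computed from superposed, uncoupled spectra.

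## V. Conclusions

Stationary mean-field states describe all but an exponentially small fraction of the eigenstates of (1). For individual eigenstates, the appropriate objects are invariant measures of the mean-field flow. At maximal anisotropy the chain is exactly solvable, and nonstationary measures occur throughout the spectrum.

For $|\eta|<\pi/4$ we have not decided whether any eigenstate violates (6). We have also not addressed the magnetization gap or the entanglement entropy studied in [1].

## Appendix A: Microcanonical ensemble

We use the following standard facts about finite-range chains [16]. A translation-invariant state with XY energy density $e_0$ and magnetization $m$ has entropy density at most $p+\beta e_0-\lambda m$. Equality holds only for the Gibbs state at $(\beta,\lambda)$, which is unique and exponentially clustering.

### 1. Self-consistency

Let $p_\infty=\int_k\sqrt{\beta^2b^2+(\beta d+\lambda)^2}$. Let $\mathcal D$ be the compact convex set of $(e_0,m)$ with $\lambda m-\beta e_0\le p_\infty$ for all $(\beta,\lambda)$.

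The function $p$ is smooth and strictly convex. The difference $p-p_\infty$ is positive and tends to zero along every ray. Hence $s_0=-\infty$ outside $\mathcal D$ and $s_0=0$ on its boundary. In the interior the infimum is attained at a unique $(\beta,\lambda)$, with $s_0>0$ and $\nabla s_0=(\beta,-\lambda)$.

The map $e_0-gm^2/2$ sends the interior onto $(e_{\min},e_{\max})$. For $e$ in this interval the maximizers in (3) are interior points. Differentiating in $m$ gives $\lambda=\beta gm$, which is the self-consistency condition.

### 2. Number of states in the window

Let $\rho$ be the restriction of a state in $\mathcal G_e$ to $L$ sites. Clustering gives $\mathrm{tr}\,\rho\,(H/L-e)^2\to0$. The projector $\Pi$ onto the window therefore has $\mathrm{tr}\,\rho\Pi\to1$. The lower bound follows from

$$Ls(e)+o(L)=S(\rho)\le\ln2+\ln\mathrm{rank}\,\Pi+(1-\mathrm{tr}\,\rho\Pi)\,L\ln2 .$$

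### 3. Number of exceptions

Suppose the upper bound fails. Then along some sequence with $L\to\infty$ and $\delta\to0$ there are at least $e^{Ls(e)-o(L)}$ exceptional eigenstates.

Cover the $\ell$-site density matrices by finitely many balls of radius $\epsilon/4$, and keep the most populated ball. The uniform mixture $\sigma$ of the corresponding eigenstates has $S(\sigma)\ge Ls(e)-o(L)$. Its averaged $\ell$-site matrix is at distance at least $\epsilon/2$ from all mixtures of $\mathcal G_e$.

Choose smooth real functions $f_1,\dots,f_n$ with $\sum f_i^2=1$ on $[-1,1]$ and supports of width $O(1/n)$. Put $F_i=f_i(M/L)$ and $p_i\sigma_i=F_i\sigma F_i$, with $\sigma_i$ normalized.

At fixed $n$, the commutator of $F_i$ with $H/L$, or with a position-averaged local operator, is $O(1/L)$. Let $n\to\infty$ slowly enough. Then:

- $\sum p_i\sigma_i$ and $\sigma$ have the same averaged local limits.
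- $\sum p_i\,\mathrm{tr}\,\sigma_i(H/L-e)^2\to0$.
- $S(\sigma)\le S(\sum p_i\sigma_i)\le\sum p_iS(\sigma_i)+\ln n$, since the channel is unital.

By Markov's inequality, components of total weight $1-o(1)$ have $\mathrm{tr}\,\sigma_i(H/L-e)^2=o(1)$ uniformly. Any limit of their position averages is translation invariant, with some magnetization $m$ and XY energy density $e+gm^2/2$. By subadditivity, its entropy density is at least the limit superior of $S(\sigma_i)/L$ along that subsequence. Therefore $S(\sigma_i)/L\le s(e)+o(1)$ uniformly on these components.

The third property now forces $S(\sigma_i)/L\to s(e)$ on components of total weight $1-o(1)$. Every limit of these components maximizes (3) and saturates the variational principle, so it belongs to $\mathcal G_e$. Thus $\sigma$ approaches the mixtures of $\mathcal G_e$, a contradiction. This proves Result 1.

## Appendix B: Thermodynamic limit of eigenstates

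### 1. The measure $P$

Call $N^{-1}\sum_a[\vec f(k_a)\cdot\vec\tau_a+f_0(k_a)q_a]$, with continuous coefficients, a *collective operator*. Two collective operators commute up to $O(1/N)$. Modulo sequences that vanish in norm, they therefore generate a separable commutative C\*-algebra. Along a subsequence, the eigenstate expectations converge to a probability measure $P$ on its characters.

For real coefficients, the norm of a collective operator tends to $\int_k\max(|\vec f|,|f_0|)$. By $L^1$–$L^\infty$ duality, every character is given by a profile. Profiles form a compact metrizable set in the weak topology. Thus

$$\langle F\rangle\to\int F\,dP$$

for every polynomial $F$ in collective operators, where on the right $F$ is evaluated on the profile. In sectors with uniform unblocked density $\nu$, the same norm estimate gives $|\vec\phi|\le\nu$.

### 2. Invariance

The Heisenberg equations of (4) are (5), with $h$ replaced by $\hat h=gM/L$ and products symmetrized. Since $\langle i[H,F]\rangle=0$ in an eigenstate, $\int\dot F\,dP=0$ for every polynomial.

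The vector field is quadratic with bounded coefficients. For $F$ of degree $r$,

$$|F^{(n)}|\le C_F\,C^n\,r(r+1)\cdots(r+n-1).$$

The Taylor series of $F(t)$ thus converges uniformly over profiles for $|t|<1/C$. Hence the flow is weakly continuous and $P$ is invariant, first for small times and then for all times.

The function $\langle\hat h(t)\hat h\rangle$ is the Fourier transform of a positive measure. Its moments converge, and the same bound makes the limiting moment problem determinate. Therefore, for every $t$,

$$\langle\hat h(t)\hat h\rangle\to\int h(t)h(0)\,dP .\tag{B1}$$

### 3. Local observables

Odd observables have zero expectation value. Even ones are sums of Majorana monomials of degree $2r$. Write each Majorana operator as $\sum_a\gamma^{(a)}$, where $\gamma^{(a)}$ involves only the modes $\pm k_a$ and has norm $O(N^{-1/2})$, and expand.

Because every $q_a$ is definite, only terms in which each $a$ occurs an even number of times survive. There are $O(N^{r-1})$ such terms in which some $a$ occurs at least four times. They contribute $O(1/N)$.

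The remaining terms are signed pairings with distinct labels $a$. In each pair we may keep only the part commuting with $q_a$. This part is $N^{-1}$ times a combination of $1,q_a,\vec\tau_a$, with trigonometric coefficients depending on the distance between the two sites. Dropping the distinctness of the labels costs another $O(1/N)$.

The result is Wick's formula with collective operators as contractions. Its limit is the $P$-average of the Gaussian expectation value.

### 4. The criterion

Assume (6). By (2), $\dot h=0$ on the support of $P$, which is invariant. Along each trajectory in the support, $\vec\phi(k)$ then precesses about a fixed $\vec B$ with frequency $4\omega(k)$.

The trigonometric polynomial $\omega^2$ is nonconstant unless $\eta=h=0$. By the Riemann–Lebesgue lemma, the precessing part tends weakly to zero, and the trajectory converges to a mean-field state. Invariance and dominated convergence imply that $P$ is carried by mean-field states.

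Conversely, a mean-field state has $\phi^y=0$, so $\langle\mathcal J_\ell\rangle=0$. The operator $\mathcal J_\ell$ is a sum of $2\ell$ distinct Majorana bilinears. Write it as $\frac i2\gamma^TA\gamma$, with $A$ real antisymmetric and $\mathrm{tr}A^TA=4\ell$. For a Gaussian covariance matrix $G$, which has $\|G\|\le1$, Wick's theorem gives

$$\langle\mathcal J_\ell^2\rangle=\tfrac12\mathrm{tr}\big(A^TA-A^TGAG^T\big)\le4\ell .$$

This is (7). Inequality (8) is operator convexity of the square, applied to the translates of $\mathcal J_\ell/\ell$.

If the local limit is a mixture of mean-field states, (7) and (8) give $\limsup\langle\mathcal J^2\rangle/L^2\le4/\ell$ for every $\ell$. This proves Result 2.

## Appendix C: Integrability at $\eta=-\pi/4$

### 1. Open chain

Conjugate by $\sigma^x$ on the even sites and apply the Jordan–Wigner transformation. This gives

$$H_{XY}=-\sqrt2\sum_j(c_j^\dagger c_{j+1}+\text{h.c.}),\qquad M=2(N_{\rm odd}-N_{\rm even}).$$

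Let $A_a$ and $B_a$ be the sums $\frac2{\sqrt{L+1}}\sum_j\sin\frac{\pi aj}{L+1}\,c_j$ over odd and even $j$, respectively. They are canonical fermions. Equation (4) follows with $b_a=\sqrt2\cos\frac{\pi a}{L+1}$, $d_a=0$ and

$$X_a+iY_a=2A_a^\dagger B_a,\qquad Z_a=A_a^\dagger A_a-B_a^\dagger B_a,\qquad q_a=A_a^\dagger A_a+B_a^\dagger B_a-1 .$$

Write $b_a=\sqrt2\sin k_a$, choosing $k_a$ alternately below and above $\pi/2$. The $k_a$ then equidistribute in $(0,\pi)$. Appendices B1, B2 and B4 therefore apply to the open chain as well.

### 2. Algebra of the charges

Write $R_a=X_a+\sum_{a',\alpha}\Gamma^\alpha_{aa'}\tau^\alpha_a\tau^\alpha_{a'}$ and $v_a=b_a^2$. Then

$$\Gamma^x_{12}=\Gamma^y_{12}=-\Gamma^z_{21}=\frac{\kappa b_2}{v_1-v_2}.\tag{C1}$$

Below, $(\alpha,\beta,\gamma)$ is a permutation of $(x,y,z)$.

The two-spin terms of $[R_1,R_2]$ are $2i(\Gamma^y_{21}+\Gamma^z_{12})Z_1Y_2-2i(\Gamma^z_{21}+\Gamma^y_{12})Y_1Z_2$. They vanish by (C1). The three-spin terms vanish if

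$$\Gamma^\alpha_{13}\Gamma^\beta_{23}=\Gamma^\alpha_{12}\Gamma^\gamma_{23}+\Gamma^\beta_{21}\Gamma^\gamma_{13}.\tag{C2}$$

Comparing Pauli strings, the relation

$$R_a^2=1+\sum_{a',\alpha}(\Gamma^\alpha_{aa'})^2+2\sum_{a'}\Gamma^x_{aa'}R_{a'}\tag{C3}$$

holds if

$$\Gamma^\alpha_{12}\Gamma^\beta_{12}=-\Gamma^x_{12}\Gamma^\gamma_{21},\qquad\Gamma^\alpha_{12}\Gamma^\alpha_{13}=\Gamma^x_{12}\Gamma^\alpha_{23}+\Gamma^x_{13}\Gamma^\alpha_{32}.\tag{C4}$$

The first identity in (C4) follows from (C1). After clearing denominators, (C2) and the second identity each reduce to one of

$$(v_1-v_2)+(v_2-v_3)+(v_3-v_1)=0,\qquad v_3(v_1-v_2)+v_1(v_2-v_3)+v_2(v_3-v_1)=0 .$$

Finally, $\sum_ab_aR_a=\sum_ab_aX_a+\kappa\sum_{a<a'}Z_aZ_{a'}$, which gives the stated form of $H$.

### 3. Completeness

By (C3), every joint eigenvalue solves (10). Conversely, let $r$ be any complex solution. Subtracting (10) from (C3) gives

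$$\sum_{a'}\big[\mathrm{diag}(R+r)-C\big]_{aa'}(R_{a'}-r_{a'})=0 .$$

All entries commute, so multiplying by the adjugate yields $(R_a-r_a)|\psi_r\rangle=0$.

The two-spin terms of $R_a$ conserve the number of up spins. Hence $\prod_{a\in S}R_a|{\downarrow\cdots\downarrow}\rangle$ is the state with up spins on $S$, plus states with fewer up spins. This has two consequences:

- $|\psi_r\rangle$ has coefficient one on $|{\uparrow\cdots\uparrow}\rangle$. It is nonzero, so $r$ is a joint eigenvalue and is real.
- $|{\downarrow\cdots\downarrow}\rangle$ is a cyclic vector, so the joint spectrum is simple.

This proves Result 3.

### 4. Generating function

For $u\notin[0,2]$, define

$$\Lambda^x=1+\kappa\sum_a\frac{b_aX_a}{u-b_a^2},\qquad\Lambda^y=\kappa\sum_a\frac{b_aY_a}{u-b_a^2},\qquad\Lambda^z=\kappa\sum_a\frac{Z_a}{u-b_a^2}.$$

Partial fractions give

$$T(u)\equiv(\Lambda^x)^2+(\Lambda^y)^2+u(\Lambda^z)^2=1+\sum_{a\in U}\left[\frac{2\kappa b_aR_a}{u-b_a^2}+\kappa^2\frac{u+2b_a^2}{(u-b_a^2)^2}\right].$$

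So the $T(u)$ commute. By continuity in the $b_a$, they also commute on the ring, where the fields coincide in pairs.

Moreover $T(u)^\dagger=T(\bar u)$, and the coefficient of $1/u$ in $T$ is $-\kappa H$. For either boundary condition, $H$, the $q_a$ and all $T(u)$ therefore have a common orthonormal eigenbasis.

## Appendix D: Eigenstates beyond mean field

On a profile, $\Lambda^\alpha$ and $T$ are evaluated by replacing $\kappa\sum_a$ with $g\int_k$ and $\vec\tau$ with $\vec\phi$. The energy density is $e=-\int_kb\,\phi^x-h^2/2g$.

### 1. Entropy of the exceptional states

A mean-field state has $\vec\phi=\xi\,(b,0,h)/\omega$, with either $h=0$ or $g\int_k\xi/\omega=1$. In both cases $\Lambda^y=0$ and $u\Lambda^z=h\Lambda^x$. Hence

$$T(u)=(1+h^2/u)\,\Lambda^x(u)^2 .\tag{D1}$$

In particular, $T$ has no simple zero off the real axis. We construct a profile with energy $e$ and almost thermal entropy for which $T$ does have such a zero.

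Start from a state in $\mathcal G_e$. It has $q=0$ and $\xi=\tanh\beta\omega$, so $\sup|\xi|<1$. With $v=b^2$, write

$$\Lambda^x(u)=1+\int_0^2\frac{f(v)\,dv}{u-v},$$

where $f$ is $\xi$ times a weight that is smooth and positive on $(0,2)$. A change of $f$ that preserves $\int f\,dv$ and $\int f\,dv/v$ preserves the energy and the self-consistency at the same $h$.

Fix a short closed interval $I\subset(0,2)$ and two disjoint subintervals $I_1,I_2$ that do not cover it. Any small change of the two integrals can be undone by adding small constants to $f$ on $I_1$ and $I_2$, because $1/v$ has different averages on them. We make this correction after each of the first two steps below. All changes are small enough to keep $\sup|\vec\phi|<1$.

**Step 1.** Set $f=0$ on a very short open interval $I'\subset I$ away from $I_1,I_2$. Now $\Lambda^x$ is analytic and real on $I'$. It is not identically zero, since it tends to one at infinity. Choose $v_1\in I'$ with $F_0=\Lambda^x(v_1)\ne0$.

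**Step 2.** Fix a small $\alpha$ with the sign of $F_0$, and set $f=\alpha\,\mathrm{sgn}(v-v_1)$ for $|v-v_1|<\zeta$. The required correction is $O(\zeta^2)$. As $\zeta\to0$, locally uniformly for $\mathrm{Im}\,z>0$,

$$\Lambda^x(v_1+\zeta z)\to F_0-\alpha\ln(1-z^{-2}).$$

The limit vanishes at $z=i(e^{F_0/\alpha}-1)^{-1/2}$. By Hurwitz's theorem, for a fixed small $\zeta$ the function $\Lambda^x$ has a zero $u_*$ in the upper half-plane.

**Step 3.** Add a small constant $\phi^y=\chi$ for $b^2\in I$. This changes neither $h$ nor the energy. Define

$$K(u)=g\int_{k:\,b^2\in I}\frac b{u-b^2},\qquad G(u)=\frac{\sqrt{1+h^2/u}\;\Lambda^x(u)}{K(u)}.$$

Then $T=K^2(G^2+\chi^2)$. In the upper half-plane $\mathrm{Im}\,K<0$, so $G$ is analytic there. It is nonconstant and vanishes at $u_*$. For small $\chi\ne0$, it therefore takes the value $i\chi$ at a nearby point $u_0$ where $G'\neq0$. At this point

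$$T(u_0)=0,\qquad T'(u_0)\ne0 .\tag{D2}$$

**Counting.** Realize the final profile by the product state $\rho\propto\prod_ae^{\vec\theta_a\cdot\vec\tau_a}$, with $\vec\theta_a\parallel\vec\phi(k_a)$ and $\tanh(|\vec\theta_a|/2)=|\vec\phi(k_a)|$. Its entropy per site tends to $\int_kH_2\big((1+|\vec\phi|)/2\big)$, where $H_2$ is the binary entropy. Only modes with $b^2\in I$ were changed, so this exceeds $s(e)-\epsilon/2$ when $I$ is short enough.

In $\rho$, polynomials in collective operators converge in mean square to their profile values. Let $\Pi$ project onto the joint eigenvectors whose eigenvalues of $H/L$, $T(u_0)$ and $T'(u_0)$ lie within a slowly vanishing tolerance of those values. Chebyshev's inequality gives $\mathrm{tr}\,\rho\Pi\to1$.

On the ring we keep only even fermion parity. The mean parity in $\rho$ is $\prod_a|\vec\phi(k_a)|^2\ge0$, so a weight of at least $1/2-o(1)$ remains.

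By the law of large numbers, weight $1-o(1)$ of $\rho$ lies on eigenvalues of size $e^{-S(\rho)+o(L)}$. Therefore

$$\mathrm{rank}\,\Pi\ge e^{S(\rho)-o(L)}\ge e^{L(s(e)-\epsilon)} .$$

Suppose that some sequence of these eigenvectors obeyed (6). By Appendix B4, its limiting measure would be carried by mean-field states. But that measure also satisfies (D2) almost surely, which contradicts (D1). Hence $\langle\mathcal J^2\rangle/L^2$ has a uniform positive lower bound for large $L$. This proves Result 4.

### 2. Elliptic eigenstates

Expand $T=1+t_1/u+t_2/u^2+\cdots$, and define the Hermitian conserved charge

$$W=\tfrac12t_2-\tfrac18t_1^2-\tfrac\mu2t_1 .$$

In each sector, choose a joint eigenstate with the largest eigenvalue of $W$.

On a profile, put $x_n=g\int_kb^n\phi^x$, $y=g\int_kb\,\phi^y$ and $z_2=g\int_kb^2\phi^z$. Then $t_1=2x_1+h^2$ and $t_2=2x_3+x_1^2+y^2+2hz_2$. It follows that

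$$W=g\int_kb\;\vec\phi\cdot\vec w-\frac{\tilde D}2,\qquad\vec w=\Big(b^2-\mu-\frac{h^2}2,\ y,\ bh\Big),\qquad\tilde D=y^2+\mu h^2+\frac{h^4}4 .$$

Here $\tilde D\ge D_0$ and $|\vec w|^2=(b^2-\mu)^2+\tilde D$. Using $|\vec\phi|\le\nu$,

$$W\le\Phi(\tilde D)\equiv g\nu\int_kb\sqrt{(b^2-\mu)^2+\tilde D}-\frac{\tilde D}2 .\tag{D3}$$

The function $\Phi$ is strictly concave, and $\Phi'(D)=0$ is Eq. (12).

The left side of (12) decreases to zero as $D$ grows. Its value at $D=D_0$ is:

- infinite for $0\le\mu\le2$;
- $g\nu\int_kb/(\mu-b^2)$ for $\mu>2$;
- $g\nu\int_k(b^2-2\mu)^{-1/2}$ for $\mu<0$.

The last two expressions equal one at unique points $\mu_+$ and $\mu_-$. Between these points the solution $D>D_0$ is unique and continuous in $\mu$, and $D-D_0\to0$ at both ends.

The bound $\Phi(D)$ is attained. Choose any $(h,y)$ with $\tilde D=D$, and align each unblocked pseudospin with $\vec w$. By (12), the resulting profile reproduces the chosen $h$ and $y$, so it saturates (D3).

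The largest eigenvalue of $W$ therefore tends to $\Phi(D)$, and (D3) is saturated $P$-almost surely:

$$\tilde D=D,\qquad\vec\phi=\nu\,\vec w/|\vec w| .\tag{D4}$$

Inserting (D4) into the energy and using (12) gives the first limit in (14). Inserting it into (5) gives

$$\dot h=-4y,\qquad\dot y=4(z_2-hx_1)=4h\,(\mu+h^2/2).$$

Thus $\ddot h=-16\mu h-8h^3$, whose solution on the level set $\tilde D=D$ is (13), up to a time shift and a sign.

This level set is one periodic orbit for $D>0$, and two orbits of opposite sign for $D<0$. An invariant measure is uniform in time on each orbit, and the two orbits have the same autocorrelation. Equation (B1) gives the second limit in (14), independently of the subsequence.

As $\mu\uparrow\mu_+$, the energy in (14) tends to $\nu e_{\max}$. As $\mu\downarrow\mu_-$, it tends to $\min_h(h^2/2g-\nu\int_k\omega)$, attained at $h^2=-2\mu_-$. By continuity, a given $e\in(e_{\min},e_{\max})$ is reached for all $\nu<1$ close enough to one. The excluded case $D=0$ has $e=-\nu e_{\max}$, and is avoided by changing $\nu$.

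For $0<\nu<1$, the number of sectors with uniform limiting density $\nu$ is $e^{N[H_2(\nu)+(1-\nu)\ln2]+o(N)}$. This proves Result 5(a).

### 3. Spectral boundaries

Let $\nu=1$ and $\mu\uparrow\mu_+>2$, so that $D\downarrow0$. Since $e_{\max}=\int_kb$, Eq. (14) gives

$$0<e_{\max}-e\le\frac D2\int_k\frac b{(\mu-b^2)^2}.$$

By (13), the time average of $h^2$ is $\frac{D}{2\mu_+}(1+o(1))$. Together these give the first inequality in (15).

Now take a mean-field state with $h\ne0$. It satisfies $\int_k\xi/\omega=1/g>0$ and $|\xi|\le1$. For any threshold $b_*>0$,

$$e_{\max}-e=\frac{h^2}{2g}+\int_k\Big(b+\frac{\xi b^2}\omega\Big)\ \ge\ b_*^2\int_{b>b_*}\frac{1+\xi}\omega\ \ge\ b_*^2\left[\int_{b>b_*}\frac1\omega-\int_{b<b_*}\frac1\omega\right].$$

Near zero, the density of $b$ is $\frac{\sqrt2}\pi(1+O(b^2))$. For $|h|\le b_*\le1$, the bracket is therefore $\frac{\sqrt2}{\pi}\ln(|h|/b_*^2)+O(1)$, with a uniform error.

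Choose $b_*^2=\epsilon_0|h|$, with $\epsilon_0$ small enough that the bracket is at least one. Then $e_{\max}-e\ge\epsilon_0|h|$ whenever $|h|\le\epsilon_0$. For $|h|>\epsilon_0$, we have $e_{\max}-e\ge h^2/2g\ge\epsilon_0|h|/2g$.

Since $m=h/g$, this gives the second inequality in (15) and proves Result 5(b).
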